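\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\pR}{\texttt{REACH}}
\newcommand{\pS}{\texttt{SAFE}}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Enf}{Enf}
\DeclareMathOperator{\Force}{Force}
\DeclareMathOperator{\Solve}{Solve}
\DeclareMathOperator{\Interpolate}{Interpolate}
\DeclareMathOperator{\combine}{combine}
\DeclareMathOperator{\switch}{switch}

\title{A Short Correctness Proof for Causality-Based Game Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baier, Coenen, Finkbeiner, Funke, Jantsch and Siber solve logically
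represented reachability games by cutting them along Craig interpolants and
recursing on the two parts. We give a short proof of their main theorem: whenever
the algorithm returns, it has found the winning initial states and a winning
symbolic strategy for each player. The proof attaches two certificates to
every recursive call. For the reachability player this is a list of sets of
states, obtained by concatenating the lists of the two parts. For the safety
player it is an inductive invariant. The two inductions are independent, and
both inspect only single moves.
\end{abstract}

\section{Introduction}

Reachability games whose states and moves are given by formulas arise in
program synthesis and control. They are undecidable already over linear
arithmetic~\cite{FK}, so general solvers may diverge, and their central
guarantee is \emph{partial correctness}. Baier et al.~\cite{BCFFJS} introduced
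a solver that separates the initial states from the goal by an interpolant. It
first solves a \emph{post-game}, which is played inside the interpolant. It then
solves a \emph{pre-game}, in which the reachability player tries to force a move
into the winning part of the post-game. Strategies for both players are
assembled from the two results.

The correctness proof in~\cite{BCFFJS} reasons about \emph{subgoals}, such as
sets of moves that no play can bypass on its way to the goal. It carries three
claims through five cases, draws on four auxiliary results, and tracks how
plays pass between the subgames. Plays that enter the interpolant and leave it
again need particular care.

In this paper, we replace that reasoning by conditions on single moves. The
main observation is that the goal sets of the recursive calls, listed in the
right order, already form a ranking for the reachability strategy. We call such
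a list a \emph{ladder}. The ladder of a game is the ladder of its post-game
followed by that of its pre-game, whether or not the interpolant can be left.
For the safety player we glue two invariants along the interpolant and check
the moves that cross it. Necessary and sufficient subgoals are not used, and we
never compare the winning regions of a game and its subgames.
Our contributions are the following:
\begin{itemize}
\item We isolate the two certificates and the one lemma about subgames that
  they require (Section~\ref{sec:cert}).
\item We prove all three assertions of the partial correctness theorem, for
  arbitrary state spaces and interpolants (Section~\ref{sec:alg}). No result
  from the literature is assumed.
\item As by-products, we bound the length of winning plays and obtain both
  termination theorems of~\cite{BCFFJS} from one argument
  (Section~\ref{sec:term}).
\end{itemize}

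\noindent\textbf{Related Work.}
The algorithm and the theorem are due to Baier et al.~\cite{BCFFJS}; the method
is also the subject of Siber's thesis~\cite{Siber}. We are not aware of a later
proof. Both kinds of certificate are classical. Ladders are a variant of
attractor layers, and invariants are the closed regions used in determinacy
proofs~\cite{Thomas,Zielonka}. Invariants and rankings serve as proof rules for
infinite-state games in~\cite{BCPR}, and ranking certificates are developed
in~\cite{CGKSZ}. Combining partial winning strategies by priority is also
standard; Hofmann and Rue{\ss}~\cite{HR} use it to extract certificates from
fixpoint iteration. What we add is the extraction of such certificates from the
recursion of~\cite{BCFFJS}.

\section{Motivating Example}\label{sec:example}

Let the reachability player own the states $a,b,g$, let the safety player own
$c$, and take the moves
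\[
a\to b,\qquad b\to a,\qquad b\to g,\qquad c\to b,\qquad c\to c .
\]
The initial states are $a$ and $c$, and the goal is $g$. Suppose the
interpolant is $\{b,g\}$. The post-game starts in $b$ and is won by moving to
$g$, which the list $\{g\},\{b\}$ records. The algorithm now deletes the moves
$a\to b$ and $c\to b$. Since $b\to a$ leaves the interpolant, it deletes
$b\to g$ as well. The goal of the pre-game is $\{a,b\}$, the set of states in
which the reachability player can force a deleted move. No remaining move
enters this set, so the list of the pre-game has the single entry $\{a,b\}$.

Concatenation gives $\{g\},\{b\},\{a,b\}$. The returned reachability strategy
consists of the three deleted moves. At $a$ and at $b$, it leads to a state that
occurs earlier in the list, so it wins. The safety strategy $c\to c$ keeps the
pre-game inside $\{c,g\}$. It also prevents every move into $g$, so $\{c\}$ is
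an invariant of the original game.

\section{Preliminaries}\label{sec:prelim}

We identify formulas with the sets they define. The set $S$ of states is
partitioned between the players \pR{} and \pS. A \emph{game} is a tuple
$\G=\langle\Init,\Safe,\Reach,\Goal\rangle$, where $\Init,\Goal\subseteq S$ and
the relations $\Safe,\Reach\subseteq S\times S$ start in states of \pS{} and
\pR{}, respectively. The elements of $E=\Safe\cup\Reach$ are the \emph{moves},
and a state without moves is a \emph{trap}. A \emph{play} is a path that is
infinite or ends in a trap. \pR{} wins it if it visits $\Goal$, and \pS{} wins
it otherwise. A state is \emph{winning} for a player who has a strategy, in the
usual history-dependent sense, that wins all plays from it.

For $T\subseteq E$, let $\Pre(T)$ and $\Post(T)$ be the sets of sources and
targets of $T$. We write $T(s)$ for the set of moves in $T$ that start in $s$,
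and $T|_\varphi$ for those that start in $\varphi\subseteq S$. Define
\[
\Force(T)=\{s \mid T(s)\neq\emptyset,\text{ and } T(s)=E(s)
            \text{ if $s$ belongs to \pS}\}.
\]
This is the set $\Pre(\Enf(T,\G))$ of~\cite{BCFFJS}, and it is empty exactly
when $\Enf(T,\G)$ is. For disjoint sets $I$ and $\Goal$, the call
$\Interpolate(I,\Goal)$ returns a set that contains $\Goal$ and is disjoint
from $I$.

A \emph{symbolic strategy} of a player is a set $\tau\subseteq E$. A
\emph{$\tau$-step} is a move that lies in $\tau$ or is made by the opponent. The
strategy \emph{wins from} $s$ if the following two conditions hold.
\begin{itemize}
\item The player wins every play from $s$ in which all moves made before
  reaching $\Goal$ are $\tau$-steps.
\item If a path of $\tau$-steps from $s$ avoids $\Goal$ and ends in a non-trap
  state $t$ of the player, then $\tau(t)\neq\emptyset$.
\end{itemize}
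In that case $s$ is winning for the player, who can pick a move of $\tau$
wherever there is one. Throughout, $\rho$ denotes a symbolic strategy of \pR{}
and $\sigma$ one of \pS.

\section{Ladders and Invariants}\label{sec:cert}

Neither of our two certificates refers to plays or to initial states.

\begin{definition}[Ladder]
Let $A_0,\dots,A_n$ be sets of states with $A_0=\Goal$ and union $A$. The
\emph{level} of $s\in A$ is the least $i$ with $s\in A_i$. The list is a
\emph{ladder} for $\rho$, \emph{covering} $A$, if
\begin{itemize}
\item[(L1)] every state of positive level has a $\rho$-step, and all its
  $\rho$-steps end in states of smaller level, and
\item[(L2)] every state of \pR{} in $\Pre(\rho)$ lies in $A$.
\end{itemize}
\end{definition}

\begin{definition}[Invariant]
A set $B\subseteq S$ is \emph{$\sigma$-closed} if every non-trap state in $B$
has a $\sigma$-step and all $\sigma$-steps from $B$ end in $B$. It is an
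\emph{invariant} for $\sigma$ if, in addition, $B\cap\Goal=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:sound}
A strategy $\rho$ with a ladder $A_0,\dots,A_n$ wins from every covered state,
within $n$ moves. A strategy $\sigma$ with an invariant $B$ wins from every
state of $B$.
\end{lemma}
\begin{proof}
By (L1), a $\rho$-step is available until level $0$ is reached, and each one
lowers the level. A path of $\sigma$-steps from $B$ stays in $B$. Hence it
avoids $\Goal$ and can be extended unless it ends in a trap. \qed
\end{proof}

For $T\subseteq E$, let $\G-T$ be the game with moves $E\setminus T$ and goal
$\Force(T)$. An invariant of this game keeps the original game away from $T$.

\begin{lemma}\label{lem:avoid}
Let $B$ be an invariant for $\sigma\subseteq\Safe\setminus T$ in $\G-T$. Then
$B$ is $\sigma$-closed in $\G$, and no $\sigma$-step of $\G$ from $B$ lies in
$T$. If $\Force(T)=\emptyset$, this applies to $B=S$ and
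$\sigma=\Safe\setminus T$.
\end{lemma}
\begin{proof}
Let $s\in B$, so that $s\notin\Force(T)$. If $s$ belongs to \pR, it has no move
in $T$. If it belongs to \pS, then $\sigma$ offers no move in $T$. Thus the
$\sigma$-steps from $s$ avoid $T$ and are the same in both games. If $s$ has a
move in $\G$, then it has one outside $T$, again because $s\notin\Force(T)$. So
it is not a trap in $\G-T$ and has a $\sigma$-step. In the last assertion,
$\G-T$ has an empty goal and all its moves are $\sigma$-steps. \qed
\end{proof}

\section{Correctness of Causality-Based Game Solving}\label{sec:alg}

We recall the algorithm, construct a certificate for each player, and then
deduce the theorem.

\subsection{The Recursive Algorithm}

Figure~\ref{fig:alg} shows Algorithm~1 of~\cite{BCFFJS} in set notation. It
builds strategies in two ways. At a state $s$, the strategy
$\combine(\tau_1,\tau_2,\tau_3)$ offers the first nonempty set among
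$\tau_1(s),\tau_2(s),\tau_3(s)$, and nothing if all three are empty. The
strategy $\switch(\varphi,\tau_1,\tau_2)$ offers $\tau_1(s)$ if $s\in\varphi$
and $\tau_2(s)$ otherwise.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r@{\quad}l}
\hline
 & $\Solve(\G)$, where $\G=\langle\Init,\Safe,\Reach,\Goal\rangle$\\
\hline
1 & $R_0\gets\Init\cap\Goal$;\quad $I\gets\Init\setminus\Goal$\\
2 & \textbf{if} $I=\emptyset$ \textbf{then return} $(R_0,\emptyset,\emptyset)$\\
3 & $\varphi\gets\Interpolate(I,\Goal)$;\quad
    $C\gets\{(s,t)\in E\mid s\notin\varphi,\ t\in\varphi\}$\\
4 & \textbf{if} $\Force(C)=\emptyset$ \textbf{then return}
    $(R_0,\emptyset,\Safe\setminus C)$\\
5 & $\G_\post\gets\langle\Post(C),\Safe|_\varphi,\Reach|_\varphi,\Goal\rangle$\\
6 & $(R_\post,\rho_\post,\sigma_\post)\gets\Solve(\G_\post)$\\
7 & $F\gets\{(s,t)\in C\mid t\in R_\post\}$\\
8 & \textbf{if} $\Force(F)=\emptyset$ \textbf{then return}
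    $(R_0,\emptyset,\switch(\varphi,\sigma_\post,\Safe\setminus F))$\\
9 & \textbf{if} some move leads from $\varphi\setminus\Goal$ to
    $S\setminus\varphi$\\
  & \quad\textbf{then} $F\gets F\cup\{(s,t)\in E\mid t\in\Goal\}$;\quad
    $\psi\gets\emptyset$\\
  & \quad\textbf{else} $\psi\gets\varphi$\\
10 & $\G_\pre\gets\langle I,\Safe\setminus F,\Reach\setminus F,\Force(F)\rangle$\\
11 & $(R_\pre,\rho_\pre,\sigma_\pre)\gets\Solve(\G_\pre)$\\
12 & \textbf{return} $(R_0\cup R_\pre,\ \combine(\rho_\post,F,\rho_\pre),\
     \switch(\psi,\sigma_\post,\sigma_\pre))$\\
\hline
\end{tabular}
\caption{The algorithm of Baier et al., called $\operatorname{Reach}$
in~\cite{BCFFJS}. We write $\psi$ where the original overwrites $\varphi$.}
\label{fig:alg}
\end{figure}

An induction over the return statements shows that every output
$(R,\rho,\sigma)$ satisfies
\[
R\subseteq\Init,\qquad \rho\subseteq E,\qquad \sigma\subseteq\Safe .
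\]
In line~8, the original returns
$\Safe\land\neg F\land(\varphi\Rightarrow\sigma_\post)$. This is the same set as
ours, since $\sigma_\post\subseteq\Safe$ and no move of $F$ starts in $\varphi$
at that point.

\begin{remark}[Two conventions]
In two places, the theorem requires that~\cite{BCFFJS} be read as intended
rather than literally.
First, conformance to a strategy is defined there through prefixes without goal
or trap states, which leaves the move into such a state unconstrained. Then no
symbolic strategy could win for \pS{} from a state of \pS{} with a self-loop and
a move into $\Goal$. We constrain that move too, as the proofs
in~\cite{BCFFJS} do.
Second, the pseudocode for line~9 adds all \emph{pairs} ending in $\Goal$,
while its explanation adds \emph{transitions}. We follow the explanation. This
does not affect $\G_\pre$, $R$ or $\sigma$, but it keeps non-moves, such as
$(a,g)$ in Section~\ref{sec:example}, out of $\rho$.
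\end{remark}

\subsection{The Reachability Player}

\begin{proposition}\label{prop:reach}
If $\Solve(\G)$ returns $(R,\rho,\sigma)$, then $\rho$ has a ladder that
covers~$R$.
\end{proposition}
\begin{proof}
We use induction on the recursion depth. In lines 2, 4 and~8 we have
$R\subseteq\Goal$ and $\rho=\emptyset$, so the one-entry list $\Goal$ is a ladder
covering $R$. For line~12, take ladders $P_0,\dots,P_k$ for $\rho_\post$ in
$\G_\post$ and $Q_0,\dots,Q_l$ for $\rho_\pre$ in $\G_\pre$, with unions
$P\supseteq R_\post$ and $Q\supseteq R_\pre$. Note that $P_0=\Goal$ and
$Q_0=\Force(F)$. We claim that
\[
P_0,\dots,P_k,\;Q_0,\dots,Q_l
\]
is a ladder for $\rho$ in $\G$. It covers $R=R_0\cup R_\pre$. The states of
\pR{} in $\Pre(\rho_\post)$, $\Pre(F)$ and $\Pre(\rho_\pre)$ lie in $P$, $Q_0$
and $Q$, respectively, which gives (L2). For (L1), note that every move of $F$
ends in $R_\post\cup\Goal\subseteq P$. Let $s$ have positive level, and consider
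the first entry that contains it.
\begin{itemize}
\item \emph{The entry is $P_i$ with $i>0$.} Then $s$ has a $\rho_\post$-step in
  $\G_\post$. So $s\in\varphi$, and $s$ has the same moves in $\G$ and
  $\G_\post$. If $s$ belongs to \pR, then $\rho(s)=\rho_\post(s)$, as this set
  is nonempty. Thus the steps from $s$ are those of the post-game, and (L1) is
  inherited.
\item \emph{The entry is $Q_0$.} The $\rho$-steps from $s$ form the nonempty
  set $F(s)$. For \pS{} this is the definition of $\Force(F)$. For \pR{} it
  holds because $s\notin P$ implies $\rho_\post(s)=\emptyset$. All these steps
  end in $P$.
\item \emph{The entry is $Q_j$ with $j>0$.} If $s$ belongs to \pR, then
  $\rho(s)=\rho_\pre(s)$, because $s\notin P\cup Q_0$. If it belongs to \pS, its
  steps are those of the pre-game together with $F(s)$. In both cases $s$ has a
  step, and every step ends in $Q_0\cup\dots\cup Q_{j-1}$ or in $P$. \qed
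\end{itemize}
\end{proof}

\subsection{The Safety Player}

\begin{proposition}\label{prop:safe}
If $\Solve(\G)$ returns $(R,\rho,\sigma)$, then $\sigma$ has an invariant that
contains $\Init\setminus R$.
\end{proposition}
\begin{proof}
We again use induction on the recursion depth, and write $B_\post$ and $B_\pre$
for the invariants of the recursive calls. In line~2, take $B=\emptyset$. In all
other cases, $\Init\setminus R\subseteq I\subseteq S\setminus\varphi$ and
$\Goal\subseteq\varphi$.

\smallskip\noindent\emph{Case 1: return in line 4.}
By Lemma~\ref{lem:avoid}, $S$ is $\sigma$-closed and no $\sigma$-step lies in
$C$. So no $\sigma$-step enters $\varphi$ from outside, and
$B=S\setminus\varphi$ is an invariant.

\smallskip\noindent\emph{Case 2: return in line 12 after a positive test in
line 9.}
Here $\sigma=\sigma_\pre$, and $F$ contains all moves into $\Goal$. By
Lemma~\ref{lem:avoid}, $B_\pre$ is $\sigma$-closed in $\G$ and no $\sigma$-step
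from it ends in $\Goal$. So $B=B_\pre\setminus\Goal$ is an invariant, and it
contains $I\setminus R_\pre=\Init\setminus R$.

\smallskip\noindent\emph{Case 3: return in line 8, or in line 12 after a
negative test in line 9.}
Let $(B_0,\sigma_0)$ be $(S,\Safe\setminus F)$ for line~8 and
$(B_\pre,\sigma_\pre)$ for line~12. By Lemma~\ref{lem:avoid}, $B_0$ is
$\sigma_0$-closed in $\G$ and no $\sigma_0$-step from it lies in $F$. We have
$\sigma=\switch(\varphi,\sigma_\post,\sigma_0)$, and we glue the sets in the
same way:
\[
B=(B_\post\cap\varphi)\cup(B_0\setminus\varphi).
\]
This set contains $\Init\setminus R$ and is disjoint from $\Goal$. States in
$\varphi$ have the same moves in $\G$ and $\G_\post$. Hence every non-trap state
of $B$ has a $\sigma$-step, and the $\sigma$-steps from $B$ that stay on one
side of $\varphi$ end in $B$. A $\sigma$-step from $B$ that enters $\varphi$
lies in $C\setminus F$, so it ends in
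$\Post(C)\setminus R_\post\subseteq B_\post$. A $\sigma$-step from $B$ that
leaves $\varphi$ is excluded for line~12 by the test in line~9, and for line~8
it ends in $B_0=S$. Thus $B$ is $\sigma$-closed. \qed
\end{proof}

The main theorem of~\cite{BCFFJS} now follows.

\begin{theorem}[Partial correctness]\label{thm:main}
Suppose that $\Solve(\G)$ returns $(R,\rho,\sigma)$. Then
\begin{itemize}
\item $R$ is the set of initial states that are winning for \pR{} in $\G$,
\item $\rho$ is a symbolic strategy of \pR{} that wins from every state of $R$,
  and
\item $\sigma$ is a symbolic strategy of \pS{} that wins from every state of
  $\Init\setminus R$.
\end{itemize}
\end{theorem}
\begin{proof}
The last two assertions follow from Propositions~\ref{prop:reach}
and~\ref{prop:safe} by Lemma~\ref{lem:sound}. They imply the first, because
$R\subseteq\Init$ and no state is winning for both players. \qed
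\end{proof}

\begin{remark}[The original induction hypothesis]
The certificates also avoid two inaccuracies in the hypothesis used
in~\cite{BCFFJS}. Its clause~(a) makes $\rho$ win from all of $\Pre(\rho)$,
which fails at the state $c$ of Section~\ref{sec:example}. This is why (L2)
mentions only states of \pR. Its clause~(c) makes $\Enf(\neg\sigma,\G)$ empty
whenever $R\neq\Init$, although that set contains every move of \pR.
\end{remark}

\subsection{Consequences for Termination}\label{sec:term}

The proof of Theorem~\ref{thm:main} is complete, but the ladder yields a little
more.

\begin{remark}[Length of plays]
If $N$ calls of a terminating run reach line~12, the ladder of
Proposition~\ref{prop:reach} has at most $N+1$ entries. So $\rho$ wins from $R$
within $N$ moves. Consequently, no choice of interpolants makes the algorithm
terminate if \pR{} wins from initial states that require arbitrarily many
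moves. An example is a counter that starts anywhere in $\mathbb{N}$ and is
decremented until it reaches~$0$. Unbounded loops of this kind motivate the
acceleration techniques of~\cite{HD}.
\end{remark}

Baier et al.\ prove termination for finite games, and for games with a finite
bisimulation quotient that the interpolants respect. These results are the
instances of the next statement in which $\sim$ is equality and bisimilarity,
respectively. We use their termination measure.

\begin{theorem}
Let $\sim$ be an equivalence on $S$ with finitely many classes, such that
equivalent states have the same owner and have moves into the same classes. If
$\Goal$ and all interpolants are unions of classes, then $\Solve(\G)$ returns.
\end{theorem}
\begin{proof}
We use induction on the number of ordered pairs of classes joined by a move,
and also show that the entries of the ladder are unions of classes. Call
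$T\subseteq E$ a \emph{block} if it consists of all moves between certain
ordered pairs of classes. Then $\Force(T)$ is a union of classes. Deleting a
nonempty block preserves the hypothesis on moves and lowers the count.

The post-game arises by deleting the block of moves that start outside
$\varphi$, which is nonempty after line~4. So line~6 returns, with a ladder that
covers a union $P$ of classes. Lemma~\ref{lem:sound} and
Theorem~\ref{thm:main} give $R_\post=\Post(C)\cap P$. Hence $F$ consists of all
moves from $S\setminus\varphi$ to $\varphi\cap P$, possibly together with all
moves into $\Goal$. This is a block, and it is nonempty after line~8. So line~11
returns as well. Finally, the ladder of $\G$ is either $\Goal$ alone or the
concatenation of the two recursive ladders. \qed
\end{proof}

\section{Conclusion}

Causality-based game solving is correct because each call implicitly builds a
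ladder and an invariant. Ladders are concatenated, and invariants are glued
along the interpolant. Both are Boolean combinations of formulas that the
algorithm computes anyway, and their defining conditions involve a single move.
An implementation could therefore output them for independent checking by an SMT
solver. A natural next question is whether ladder entries that carry their own
ranking functions would let the method handle unbounded loops with an equally
short proof.

\end{document}
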